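\documentclass[11pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,cite,setspace,hyperref,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vs}{{\rm vs}}
\newcommand{\pw}{{\rm pw}}

\title{The cost of reconfiguring dominating sets\\ in minor-closed graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspace

\begin{abstract}
For dominating sets $D$ and $D'$ of a graph $G$, let $\partial\gamma_G(D,D')$ be the least $p$ such that $D$ can be turned into $D'$ by adding and removing single vertices, passing only through dominating sets of order at most $\max\{|D|,|D'|\}+p$. Rautenbach and Redl proved $\partial\gamma_G(D,D')=O(n^\alpha)$ for the graphs of order $n$ in a hereditary class with balanced separators of order $n\mapsto n^\alpha$, where $0<\alpha<1$. We show that $n$ can be replaced by the domination number, and that the exponent is optimal for every $\alpha$. We then determine the worst-case growth of $\partial\gamma_G(D,D')$ in every class that is closed under minors, or just under topological minors. It is $\Theta(n)$, $\Theta(\sqrt{n})$, $\Theta(\log n)$, or $O(1)$, and each case is characterized by excluded minors. In particular, the growth is bounded if and only if the class excludes as minors some outerplanar graph and the Cartesian product of some tree with $K_2$.
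\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms are as in \cite{di}. The order of a graph $G$ is $n(G)$, and $[k]=\{1,\ldots,k\}$. A set $D\subseteq V(G)$ is {\it dominating} if it meets the closed neighborhood $N_G[v]$ of every vertex $v$. The {\it domination number} $\gamma(G)$ is the least order of such a set. A dominating set $D$ {\it $k$-transforms to} a dominating set $D'$ if some sequence of dominating sets of order at most $k$ starts with $D$, ends with $D'$, and changes by the addition or removal of one vertex in each step.

Much of the work on this notion \cite{hase,sumoni,mytero,bojoou} asks how large $k$ has to be so that any two dominating sets of order at most $k$ can be transformed into each other. The answers involve the largest order $\Gamma(G)$ of an inclusion-minimal dominating set. For instance, Bousquet, Joffard, and Ouvrard \cite{bojoou} show that $k=\Gamma(G)+3$ suffices for planar graphs. Such results give little information about two given sets that are much smaller than $\Gamma(G)$. Rautenbach and Redl \cite{rare} measure the cost relative to the two given sets. They define
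$$\partial\gamma_G(D,D')=\min\{k: D\mbox{ $k$-transforms to }D'\}-\max\{|D|,|D'|\},$$
and they ask for the best possible bounds on this quantity in terms of $n(G)$, both in general and in restricted classes. It is at most $1$ for forests, cographs, and interval graphs \cite{haetal}, and it never exceeds $\min\{\gamma(G),n(G)/2\}$ \cite{rare}.

A {\it balanced separator} of $G$ is a set $S$ such that $V(G)\setminus S$ splits into two sets of order at most $2n(G)/3$ with no edge between them. A hereditary class {\it has balanced separators of order $n\mapsto n^\alpha$} if, for some constant $c$, each of its members $G$ has a balanced separator with at most $cn(G)^\alpha$ vertices. The two theorems of \cite{rare} state that $\partial\gamma_G(D,D')=\Omega(\sqrt{n(G)})$ for certain $4$-regular toroidal graphs, and that $\partial\gamma_G(D,D')=O(n(G)^\alpha)$ in every such class with $0<\alpha<1$. We are not aware of any later improvement. Here we strengthen both theorems, and we answer the question of \cite{rare} up to a constant factor for every minor-closed class.

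We begin with lower bounds. A {\it tree prism} is the Cartesian product $T\,\Box\,K_2$ of a tree $T$ with an edge. Part (ii) below brings the toroidal examples of \cite{rare} into the plane and lowers their degree.

\begin{theorem}\label{theorem1}
There is a constant $c>0$ with the following property. For every sufficiently large $n$ and each of the four statements below, there are a graph $G$ of order at most $n$ and maximum degree at most $3$, and minimum dominating sets $D$ and $D'$ of $G$, that satisfy the statement.
\begin{enumerate}[(i)]
\item $\partial\gamma_G(D,D')\geq cn$.
\item $G$ is planar, and $\partial\gamma_G(D,D')\geq c\sqrt{n}$.
\item $G$ is outerplanar, and $\partial\gamma_G(D,D')\geq c\log n$.
\item $G$ is a minor of a tree prism, and $\partial\gamma_G(D,D')\geq c\log n$.
\end{enumerate}
\end{theorem}

The next result removes the order of the graph from the upper bound of \cite{rare}. Let
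$$\rho_G(D,D')=\min\big\{\gamma(G),\,|D\setminus D'|,\,|D'\setminus D|\big\}.$$

\begin{theorem}\label{theorem2}
Let $0<\alpha<1$. For every hereditary class ${\cal G}$ with balanced separators of order $n\mapsto n^\alpha$, there is a constant $C$ such that
$$\partial\gamma_G(D,D')\leq C\rho_G(D,D')^\alpha\leq C\gamma(G)^\alpha$$
for all $G\in{\cal G}$ and all dominating sets $D$ and $D'$ of $G$. Moreover, some such class contains arbitrarily large graphs $G$ with minimum dominating sets $D$ and $D'$ for which $\partial\gamma_G(D,D')=\Omega(n(G)^\alpha)$.
\end{theorem}

Proper minor-closed classes satisfy the hypothesis with $\alpha=1/2$ \cite{alseth}, but for many of them the resulting bound is far from the truth. Our main result says that the four families of Theorem \ref{theorem1} account for all possible behavior.

\begin{theorem}\label{theorem3}
Let ${\cal G}$ be a nonempty class of graphs that is closed under topological minors, and let ${\cal M}$ be the class of all minors of graphs in ${\cal G}$. Let $f(n)$ be the maximum of $\partial\gamma_G(D,D')$ over all $G\in{\cal G}$ of order at most $n$ and all dominating sets $D$ and $D'$ of $G$.
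\begin{enumerate}[(i)]
\item If ${\cal M}$ contains all graphs, then $f(n)=\Theta(n)$.
\item If ${\cal M}$ contains all planar graphs but not all graphs, then $f(n)=\Theta(\sqrt{n})$.
\item If ${\cal M}$ contains all outerplanar graphs or all tree prisms, but not all planar graphs, then $f(n)=\Theta(\log n)$.
\item If ${\cal M}$ misses some outerplanar graph and some tree prism, then $f(n)=O(1)$.
\end{enumerate}
The same holds if ``order'' is replaced by ``domination number'' in the definition of $f$.
\end{theorem}

Exactly one of the four cases applies to any given class, and ${\cal M}={\cal G}$ if ${\cal G}$ is minor-closed. Case (iv) includes every class that excludes a forest or a ladder as a minor.

Several of our tools have earlier sources. The exchange graph of Section \ref{sec3} comes from the analysis of local search \cite{mura,chha,haqu}, and a similar minor is used for reconfiguration in \cite{bojoou}. Bulteau, Marchand, and Ponty \cite{bumapo} related the reconfiguration of independent sets in bipartite graphs to directed pathwidth by contracting a matching, as we do in Lemma \ref{lemexchange}. Also for independent sets, de Berg, Jansen, and Mukherjee \cite{bejamu} bounded the analogous cost by the pathwidth. They also derived logarithmic lower bounds on graphs resembling tree prisms from the isoperimetry of binary trees. Hoang et al.~\cite{hoohsata} gave a logarithmic upper bound for that cost in graphs of bounded treewidth. Lemma \ref{lemwidth} adapts an argument of Groenland, Joret, Nadara, and Walczak \cite{grjonawa} to digraphs and $2$-connected subgraphs. Lemma \ref{lemminor} is close in spirit to the theorem that $2$-connected graphs of large pathwidth have a large outerplanar or apex-forest minor \cite{dath,hujomiwo}; see also the recent structure theorems in \cite{chetal}. That theorem is not enough for us, since apex-forests belong to case (iv).

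Each of the next three sections proves one of the theorems.

\section{Proof of Theorem \ref{theorem1}}\label{sec2}

All four families come from one construction, which starts from a digraph. Our digraphs have no loops, but they may have parallel arcs. For a set $S$ of vertices of a digraph $Q$, let $N^+_Q(S)$ be the set of vertices outside $S$ with an in-neighbor in $S$. Call $Q$ {\it admissible} if, at every vertex, the in-degree equals the out-degree and is at most $2$.

For an admissible digraph $Q$, let $G(Q)$ be the following graph. Every vertex $i$ of $Q$ yields two adjacent vertices $a_i$ and $b_i$. Every arc $e$ from $i$ to $j$ yields a vertex $e$ whose neighbors are $a_i$ and $b_j$. If $Q$ has order $m$, then $G(Q)$ has order at most $4m$ and maximum degree at most $3$. Let
$$D=\{a_i:i\in V(Q)\}\qquad\mbox{and}\qquad D'=\{b_i:i\in V(Q)\}.$$
The closed neighborhoods of the vertices in $D$ partition $V(G(Q))$, and so do those of the vertices in $D'$. Hence, $D$ and $D'$ are minimum dominating sets.

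For a graph $F$, let $e_F(S)$ be the number of edges with exactly one end in $S$, and let
$$\iota(F)=\max_{0\leq s\leq n(F)}\ \min\{e_F(S):S\subseteq V(F),\ |S|=s\}.$$

\begin{lemma}\label{lemlower}
If the underlying graph of an admissible digraph $Q$ contains a subdivision of $F$, then $\partial\gamma_{G(Q)}(D,D')\geq\iota(F)/4$.
\end{lemma}
\begin{proof}
Let $X$ be a dominating set of $G(Q)$, and let $S(X)=\{i:a_i\notin X\}$. Suppose that $j\in N^+_Q(S(X))$, and let $e$ be an arc from $S(X)$ to $j$. Then $a_j\in X$. Since $e$ is dominated, $X$ also contains $e$ or $b_j$. So $X$ has at least two vertices in $N[b_j]$. The sets $N[b_j]$ with $j\in V(Q)$ are disjoint, and $X$ meets each of them, so
\begin{equation}\label{e1}
|X|\geq |D|+|N^+_Q(S(X))|.
\end{equation}

Identify $V(F)$ with the set of branch vertices of the subdivision. As $X$ runs through a sequence that transforms $D$ into $D'$, the number $|S(X)\cap V(F)|$ goes from $0$ to $n(F)$ and changes by at most one in each step. Hence, some $X$ in the sequence satisfies $e_F(S(X)\cap V(F))\geq\iota(F)$. For this $X$, at least $\iota(F)$ arcs of $Q$ have exactly one end in $S(X)$. Since $Q$ is admissible, half of all such arcs leave $S(X)$, and at most two of them have the same head. Therefore, $|N^+_Q(S(X))|\geq\iota(F)/4$, and (\ref{e1}) completes the proof.
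\end{proof}

Let $T_h$ be the complete binary tree of height $h$, which has order $2^{h+1}-1$. Estimates like the following one are well known, and we include a proof for completeness.

\begin{lemma}\label{lemtree}
$\iota(T_h)>h/5$ for every $h\geq 1$.
\end{lemma}
\begin{proof}
Let $k=\lfloor h/5\rfloor$, and let $S$ satisfy $e_{T_h}(S)\leq k$. We can compute $|S|$ as follows. Start with $n(T_h)$ if $S$ contains the root, and with $0$ otherwise. For every edge with exactly one end in $S$, add the order of the subtree below it if its lower end is in $S$, and subtract that order otherwise. Each of these at most $k$ terms is one of the $2h$ numbers $\pm(2^j-1)$ with $j\in[h]$. So the number of possible values of $|S|$ is at most
$$2\binom{2h+k}{k}\leq 2\cdot 10^k\cdot 1.1^{2h+k}\leq 2\left(11\cdot 1.21^5\right)^{h/5}<2^{h+1}.$$
Consequently, some $s\in\{0,\ldots,2^{h+1}-1\}$ is not the order of such a set $S$.
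\end{proof}

It remains to choose $Q$ in each of the four cases.

\medskip

\noindent{\bf Case (i).} By a theorem of Bollob\'as \cite{bo}, there is an $\epsilon>0$ such that, for every sufficiently large $k$, some $4$-regular graph $F_k$ of order $k$ satisfies $e_{F_k}(S)\geq\epsilon|S|$ whenever $|S|\leq k/2$. In particular, $\iota(F_k)\geq\epsilon\lfloor k/2\rfloor$. Let $Q$ be an Eulerian orientation of $F_k$ for $k=\lfloor n/4\rfloor$, and apply Lemma \ref{lemlower}.

\medskip

\noindent{\bf Case (ii).} Let $k$ be the largest even integer with $4k^2\leq n$, and let $F$ be the grid on $[k]^2$. Let $S$ contain half of its vertices. If one row lies inside $S$ and another one lies outside $S$, then every column contributes to $e_F(S)$. Otherwise, we may assume by symmetry that no row lies inside $S$. Then each of the at least $k/2$ rows that meet $S$ contributes. Thus, $\iota(F)\geq k/2$.

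Direct all edges of $F$ to the right or upwards. For $2\leq i\leq k$, add an arc from $(i,k)$ to $(1,k+1-i)$ and an arc from $(k,i)$ to $(k+1-i,1)$. The resulting digraph $Q$ is admissible. Draw the new arcs of the first kind nested around the corner $(1,k)$, leaving their tails upwards and entering their heads from the left. Draw those of the second kind nested around $(k,1)$, leaving to the right and entering from below. This drawing has no crossings. At every vertex $x$, the incoming arcs arrive from the left or from below, and the outgoing arcs leave to the right or upwards. So $x$ can be pulled apart into the edge $b_xa_x$ without creating a crossing. Hence, $G(Q)$ is planar, and Lemma \ref{lemlower} gives the lower bound $k/8$.

\medskip

\noindent{\bf Case (iii).} Let $h=\lfloor\log_2n\rfloor-4$ and $V(Q)=V(T_h)$. For every non-leaf $x$ with children $y$ and $z$, let $Q$ have the arcs $(x,y)$, $(y,z)$, and $(z,x)$. Then $Q$ is admissible, and its underlying graph contains $T_h$. The directed triangle of $x$ yields a cycle of length $9$ in $G(Q)$ through the edges $a_xb_x$, $a_yb_y$, and $a_zb_z$. Starting with the cycle of the root, we obtain $G(Q)$ by repeatedly gluing the cycle of a further vertex $y$ onto the edge $a_yb_y$, which at that moment lies on the outer face. Hence, $G(Q)$ is outerplanar. Lemmas \ref{lemlower} and \ref{lemtree} give the lower bound $h/20$.

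\medskip

\noindent{\bf Case (iv).} Let $h$ be as before, and let $Q$ have two vertices $x^+$ and $x^-$ for every vertex $x$ of $T_h$. Its arcs are
\begin{itemize}
\item $(x^+,y^+)$ and $(y^-,x^-)$ whenever $y$ is a child of $x$,
\item $(x^+,x^-)$ for every leaf $x$, and
\item $(x^-,x^+)$ for every non-leaf $x$, taken twice if $x$ is the root.
\end{itemize}
Again, $Q$ is admissible, its underlying graph contains $T_h$, and we obtain the lower bound $h/20$. Delete from $G(Q)$ the vertices that correspond to the arcs in the last two items. What remains are two copies of a tree $T$, in which $b_{x^+}$ corresponds to $a_{x^-}$, and $a_{x^+}$ corresponds to $b_{x^-}$. The two neighbors of each deleted vertex are the two copies of one vertex $v$ of $T$. For each deleted vertex, attach a new leaf to this $v$, and call the resulting tree $T^*$. In $T^*\,\Box\,K_2$, contract the edge between the two copies of each new leaf. The resulting graph contains $G(Q)$.

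\medskip

In each case $n(G(Q))\leq n$, so Theorem \ref{theorem1} is proved. $\Box$

\section{Proof of Theorem \ref{theorem2}}\label{sec3}

The upper bounds rest on a partial converse of the above construction. For a digraph $Q$, let $U(Q)$ be its underlying graph. Let $H(Q)$ be the bipartite graph with vertices $a_i$ and $b_i$ for $i\in V(Q)$, with all edges $a_ib_i$, and with an edge $a_ib_j$ whenever $Q$ has an arc from $i$ to $j$. Contracting the edges $a_ib_i$ shows that $U(Q)$ is a minor of $H(Q)$.

The {\it directed vertex separation number} $\vs(Q)$ is the least $k$ for which $V(Q)$ has a linear order such that $|N^+_Q(S)|\leq k$ for every initial segment $S$. We call such an order {\it optimal}. This parameter, also known as directed pathwidth, does not increase under taking subdigraphs. Ordering the vertices by their last bags in a path decomposition of $U(Q)$ shows that
\begin{equation}\label{e2}
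\vs(Q)\leq\pw(U(Q))\leq\pw(H(Q)),
\end{equation}
where $\pw$ denotes pathwidth.

\begin{lemma}\label{lemexchange}
For any dominating sets $D$ and $D'$ of a graph $G$, there is a digraph $Q$ of order at most $\rho_G(D,D')$ such that
\begin{enumerate}[(a)]
\item some subgraph of $G$ arises from $H(Q)$ by subdividing every edge at most once, and
\item $\partial\gamma_G(D,D')\leq\vs(Q)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=D\setminus D'$ and $B=D'\setminus D$. It suffices to find $Q$ of order at most $\min\{|A|,|B|\}$. Indeed, if $D^*$ is a minimum dominating set, then
$$\partial\gamma_G(D,D')\leq\max\{\partial\gamma_G(D,D^*),\partial\gamma_G(D^*,D')\},$$
and the pair that attains this maximum yields a suitable digraph of order at most $\gamma(G)$.

For every vertex $v$ that is not dominated by $D\cap D'$, choose $a(v)\in N_G[v]\cap A$ and $b(v)\in N_G[v]\cap B$, taking $a(v)=v$ if $v\in A$ and $b(v)=v$ if $v\in B$. The {\it exchange graph} $H$ has vertex set $A\cup B$ and the edges $a(v)b(v)$. If $v\in A\cup B$, then $a(v)b(v)$ is an edge of $G$, and otherwise $a(v)\,v\,b(v)$ is a path in $G$. Choosing one such $v$ for every edge of $H$, we obtain a subgraph of $G$ that arises from $H$ by subdividing every edge at most once. Furthermore, the union of $D\cap D'$ and any vertex cover of $H$ is a dominating set of $G$.

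Let $\{a_ib_i:i\in[m]\}$ be a maximum matching of $H$, where $a_i\in A$ and $b_i\in B$. Let $Q$ have vertex set $[m]$ and an arc $(i,j)$ whenever $i\neq j$ and $a_ib_j\in E(H)$. Then $m\leq\min\{|A|,|B|\}$, and (a) holds because $H(Q)$ is a subgraph of $H$. By K\H{o}nig's theorem, $[m]$ has a partition into sets $I$ and $J$ such that
$$X=\{b_i:i\in I\}\cup\{a_j:j\in J\}$$
is a vertex cover of $H$.

To {\it switch} a set $L\subseteq[m]$, go through $L$ in an optimal order for $Q[L]$. On reaching $i$, add to the current set those of the vertices $b_i$ and $b_j$, with $j$ an out-neighbor of $i$ in $Q[L]$, that are still missing. Then remove $a_i$. Let $S$ be the initial segment ending with $i$. Just before the removal of $a_i$, we have added $|S|+|N^+_{Q[L]}(S)|$ vertices and removed $|S|-1$ vertices. So the order of the current set rises by at most $\vs(Q)+1$ during the switch, and it finally returns to its initial value.

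Now, transform $A$ into $B$, one vertex at a time, in four phases:
\begin{enumerate}[(1)]
\item Switch $I$.
\item Remove the unmatched vertices of $A$.
\item Add the unmatched vertices of $B$.
\item Switch $J$.
\end{enumerate}
The vertices removed in (1) and (2) lie outside $X$, so all their neighbors in $H$ belong to $\{b_i:i\in I\}$. At the start of (4), all of $B\setminus\{b_j:j\in J\}$ is present. Hence, in every phase, a vertex is removed only when all its neighbors in $H$ are present. As no vertex of $B$ is ever removed, all intermediate sets are vertex covers of $H$. Phase (1) starts with $|A|$ vertices, and phase (4) starts with $|B|$ vertices. So no intermediate set has more than $\max\{|A|,|B|\}+\vs(Q)+1$ vertices. Adding $D\cap D'$ to all these sets proves (b).
\end{proof}

Let ${\cal G}$ be as in the theorem, and let $c$ be the constant in the bound on its separators. The same bound holds for all subgraphs $G'$ of graphs in ${\cal G}$. Decomposing the two sides of a separator recursively, and adding the separator to all bags, gives
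\begin{equation}\label{e3}
\pw(G')\leq\frac{c}{1-(2/3)^\alpha}\,n(G')^\alpha.
\end{equation}
Dvo\v{r}\'ak and Norin \cite{dvno} proved that every subgraph-closed class with balanced separators of order $n\mapsto n^\alpha$, where $\alpha<1$, has polynomial expansion. We need only the following consequence. There is a constant $d$ such that $|E(F)|\leq d\,n(F)$ whenever a subgraph of a member of ${\cal G}$ arises from $F$ by subdividing every edge at most once.

Let $G\in{\cal G}$ and $\rho=\rho_G(D,D')$. If $\rho=0$, then one of $D$ and $D'$ contains the other, and $\partial\gamma_G(D,D')=0$. Otherwise, take $Q$ from Lemma \ref{lemexchange}, and let $G'$ be the subgraph in (a). The graph $H(Q)$ has at most $2\rho$ vertices and at most $2d\rho$ edges, so $n(G')\leq 2(d+1)\rho$. Since $H(Q)$ is a minor of $G'$, (\ref{e2}) and (\ref{e3}) imply
$$\partial\gamma_G(D,D')\leq\pw(G')+1\leq\left(\frac{c\,(2d+2)^\alpha}{1-(2/3)^\alpha}+1\right)\rho^\alpha.$$

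For the second assertion, take an Eulerian orientation of the graph $F_k$ from Section \ref{sec2}. Replace every arc by a directed path with $\ell=\lceil k^{1/\alpha-1}\rceil$ internal vertices, and call the resulting admissible digraph $Q_k$. The graph $G_k=G(Q_k)$ has order $O(k^{1/\alpha})$, and Lemma \ref{lemlower} gives $\partial\gamma_{G_k}(D,D')=\Omega(k)=\Omega(n(G_k)^\alpha)$.

The $2k$ edges of $F_k$ correspond to disjoint paths in $G_k$, each of order at least $\ell$, and every cycle of $G_k$ contains one of these paths entirely. An induced subgraph of order $p$ contains at most
$$\min\{2k,p/\ell\}\leq(2k)^{1-\alpha}(p/\ell)^\alpha\leq 2p^\alpha$$
of them entirely. Deleting one vertex from each of these leaves a forest, and a forest has a balanced separator with at most one vertex. Thus, the induced subgraphs of the graphs $G_k$ form a hereditary class with balanced separators of order $n\mapsto n^\alpha$. This finishes the proof of Theorem \ref{theorem2}. $\Box$

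\medskip

Lemma \ref{lemexchange} also improves the general bound $n(G)/2$. The exchange graph has at most $n(G)$ edges, and graphs with $n$ vertices and $m$ edges have pathwidth at most $m/5.769+O(\log n)$ \cite{knmoriro}. Hence, (\ref{e2}) gives $\partial\gamma_G(D,D')\leq n(G)/5.769+O(\log n(G))$ for every graph $G$.

\section{Proof of Theorem \ref{theorem3}}\label{sec4}

The main work lies in case (iv). Let ${\cal S}_0$ be the class of all $2$-connected graphs. Let ${\cal S}_{h+1}$ be the class of those $2$-connected graphs that have three disjoint subgraphs in ${\cal S}_h$, any two of which are joined by a path avoiding the third. These are the classes ${\cal T}_h$ of \cite{grjonawa} with ``connected'' replaced by ``$2$-connected''. Every graph in ${\cal S}_h$ has order at least $3^{h+1}$. We first show that, for bounded treewidth, $\vs(Q)$ can only be large if $H(Q)$ has a subgraph in ${\cal S}_h$ for some large $h$. Then we find large outerplanar graphs or large tree prisms as minors of such subgraphs.

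Let $(T,(W_x)_{x\in V(T)})$ be a tree decomposition. For an edge $xy$ of $T$, let $V_{x|y}$ be the union of the bags in the component of $T-xy$ that contains $x$. We use the following theorem of Fraigniaud and Nisse \cite{frni}, of which a short proof is given in \cite[Section 3]{grjonawa}. Every connected graph has a tree decomposition of minimum width in which $V_{x|y}$ and $V_{y|x}$ induce connected subgraphs for every edge $xy$ of $T$.

\begin{lemma}\label{lemwidth}
If $U(Q)$ has treewidth less than $t$, and $H(Q)$ has no subgraph in ${\cal S}_h$, then $\vs(Q)\leq th$.
\end{lemma}
\begin{proof}
We use induction on $h$. List the strong components of $Q$ so that no arc leads from an earlier one to a later one, and concatenate optimal orders for them. This shows that $\vs(Q)$ is attained by a strong component. So we may assume that $Q$ is strongly connected and has at least two vertices.

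Then $H(Q)$ is $2$-connected. Indeed, for $j\neq i$, a directed path from $j$ to $i$ yields a path in $H(Q)-a_i$ that starts with $b_ja_j$ and ends in $b_i$. So $H(Q)-a_i$ is connected, and symmetrically so is $H(Q)-b_i$. In particular, the hypothesis fails for $h=0$, which settles the base case. Let $h\geq 1$.

Call $L\subseteq V(Q)$ {\it light} if $H(Q[L])$ has no subgraph in ${\cal S}_{h-1}$. By induction, $\vs(Q[L])\leq t(h-1)$ for every light set $L$. Take a tree decomposition of $U(Q)$ as described above, with bags of order at most $t$, and let $L_{y|x}=V(Q)\setminus V_{x|y}$. Let $K$ be a minimal nonempty subtree of $T$ such that $L_{y|x}$ is light for every edge $xy$ of $T$ with $x\in V(K)$ and $y\notin V(K)$. It exists because $T$ itself has this property.

Suppose that $K$ has three leaves $z_1$, $z_2$, and $z_3$, and let $y_i$ be the neighbor of $z_i$ in $K$. By minimality, none of the three disjoint sets $L_{z_i|y_i}$ is light. The complement $V_{y_i|z_i}$ of each of them contains the other two and is connected in $U(Q)$, so $H(Q[V_{y_i|z_i}])$ is connected. This implies $H(Q)\in{\cal S}_h$, a contradiction. Hence, $K$ is a path $x_1\ldots x_r$.

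Call the sets $L_{y|x_i}$, where $y$ is a neighbor of $x_i$ outside $K$, the {\it side sets of $x_i$}. All side sets are light, and together they partition $V(Q)\setminus(W_{x_1}\cup\cdots\cup W_{x_r})$. Every neighbor in $U(Q)$ of a side set of $x_i$ lies in $W_{x_i}$. We list $V(Q)$ in $r$ rounds. In round $i$, first list the side sets of $x_i$ one after the other, each in an optimal order. Then list the vertices whose last bag on $K$ is $W_{x_i}$.

Let $S$ be an initial segment that ends in round $i$, and let $(p,q)$ be an arc with $p\in S$ and $q\notin S$. Suppose first that $q$ lies in a side set of some $x_j$. All of $W_{x_j}$ is listed after $q$, so $p$ lies in the same side set. This is the unique side set that is only partly contained in $S$, so there are at most $t(h-1)$ such vertices $q$. Now, suppose that $q$ lies in no side set. Since $q$ is adjacent to $p\in S$, it belongs to some $W_{x_j}$ with $j\leq i$. Since $q\notin S$, it also belongs to some $W_{x_j}$ with $j\geq i$. Hence, $q\in W_{x_i}$. Altogether, $|N^+_Q(S)|\leq t(h-1)+t$.
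\end{proof}

A {\it rooted graph} is a graph with two distinguished vertices, its roots. A rooted graph $F$ is a {\it rooted minor} of $(H,u,v)$ if $H$ contains a minor model of $F$ in which the branch set of one root contains $u$ and the branch set of the other root contains $v$. Let $F^+$ arise from $F$ by adding two adjacent vertices, which become the new roots, and joining them to the old roots by a matching. The {\it series connection} of two rooted graphs identifies a root of the first with a root of the second, and keeps the other two roots as roots. The {\it parallel connection} identifies the roots in pairs and merges parallel edges.

Let $O_0=\Pi_0=K_2$. Let $O_{a+1}$ be the series connection of two copies of $O_a^+$, and let $\Pi_{b+1}$ be the parallel connection of two copies of $\Pi_b^+$. Each of these graphs has an automorphism that exchanges its roots, so the order of the roots will not matter.

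\begin{lemma}\label{lemuniversal}
Every outerplanar graph is a minor of some $O_a$, and every tree prism is a minor of some $\Pi_b$.
\end{lemma}
\begin{proof}
The second statement holds because $\Pi_b$ is isomorphic to $T_b\,\Box\,K_2$, and every tree is a minor of some $T_b$. For the first, let $F$ be a maximal outerplanar graph of order $p\geq 2$, rooted at the ends of an outer edge $e$. We show by induction on $p$ that $F$ is a rooted minor of $O_a^+$ for all $a\geq p-2$. This suffices, as $O_a^+$ is a subgraph of $O_{a+1}$. The case $p=2$ is clear. If $p\geq 3$, then $F-e$ is a series connection of two smaller rooted graphs of the same kind, and both are rooted minors of $O_{a-1}^+$. So $F-e$ is a rooted minor of $O_a$, and $F$ is a rooted minor of $O_a^+$.
\end{proof}

The next two lemmas allow us to carry out the above operations inside a graph from ${\cal S}_{h+1}$.

\begin{lemma}\label{lemplus}
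Let $u$ and $v$ be distinct vertices of $H\in{\cal S}_{h+1}$. There are a subgraph $X\in{\cal S}_h$ of $H$ and distinct $x,x'\in V(X)$ such that, for every rooted minor $F$ of $(X,x,x')$, the graph $F^+$ is a rooted minor of $(H,u,v)$.
\end{lemma}
\begin{proof}
Consider the three subgraphs in the definition of ${\cal S}_{h+1}$. Take a shortest path from $u$ to their union, and a shortest path from $v$ to their union. Each of the two paths meets only one of the subgraphs, so both avoid some subgraph $X$ among the three. The other two are joined by a path avoiding $X$. Hence, $u$ and $v$ lie in the same component of $H-V(X)$.

By Menger's theorem, there are disjoint paths $P$ and $P'$ from $u$ and $v$ to $X$ that meet $X$ only in their ends $x$ and $x'$. Let $R$ be a shortest path in $H-V(X)$ between $P-x$ and $P'-x'$. Then $P-x$, together with the interior of $R$, and $P'-x'$ serve as the branch sets of the new roots of $F^+$.
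\end{proof}

\begin{lemma}\label{lemsp}
Let $u$ and $v$ be distinct vertices of $H\in{\cal S}_{h+1}$. There are disjoint subgraphs $X,Y\in{\cal S}_h$ of $H$, distinct $x,x'\in V(X)$, and distinct $y,y'\in V(Y)$ such that, possibly after exchanging $u$ and $v$, one of the following holds.
\begin{itemize}
\item[{\rm (S)}] $H$ has three disjoint connected subgraphs that meet $X\cup Y$ exactly in $\{y\}$, $\{y',x\}$, and $\{x'\}$, respectively. The first contains $u$, and the third contains $v$.
\item[{\rm (P)}] $H$ has two disjoint connected subgraphs that meet $X\cup Y$ exactly in $\{x,y\}$ and $\{x',y'\}$, respectively. The first contains $u$, and the second contains $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Among the three subgraphs in the definition of ${\cal S}_{h+1}$, discard one that is closest to $u$. Name the other two $X$ and $Y$ so that $v\notin V(Y)$. Then $u\notin V(X\cup Y)$, and
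\begin{equation}\label{e4}
\mbox{there are a path from $u$ to $X$ avoiding $Y$ and a path from $u$ to $Y$ avoiding $X$.}
\end{equation}

Contract $Y$ to a single vertex. In the resulting graph, no vertex separates $\{u,v\}$ from $X$. For the new vertex this follows from (\ref{e4}), and for all others from the $2$-connectivity of $H$. Menger's theorem yields two disjoint paths between these sets, at most one of which uses the new vertex. So $H$ has disjoint paths $P$ and $P'$ from $u$ and $v$ to $X$ that meet $X$ only in their ends $x$ and $x'$, such that one of them avoids $Y$ and the other meets $Y$ in a possibly empty subpath. If this subpath has two distinct ends, then these can serve as $y$ and $y'$ in (S). Hence, we may assume that $Z=P\cup X\cup P'$ shares at most one vertex with $Y$.

We claim that there are disjoint paths $R$ from $y\in V(Y)$ to $z\in V(Z)$ and $R'$ from $y'\in V(Y)$ to $z'\in V(Z)$ such that
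\begin{itemize}
\item each of them meets $Y$ only in its first vertex and $Z$ only in its last vertex, and
\item $z\notin V(X)$ and $V(Y)\cap V(Z)\subseteq\{z\}$.
\end{itemize}
If $Y$ and $Z$ share a vertex $z$, then let $R$ consist of $z$ alone, and find $R'$ in the connected graph $H-z$. If they are disjoint, then contract $X$ to a single vertex. By (\ref{e4}) and $2$-connectivity, no vertex of the resulting graph separates $Y$ from the image of $Z$. Menger's theorem yields two disjoint paths, at most one of which ends in the new vertex. This proves the claim.

Exchanging $u$ and $v$ if necessary, we may assume that $z$ lies on $P$. We write $P[p,q]$ for the subpath of $P$ between $p$ and $q$, and we distinguish three cases.

\medskip

\noindent{\bf Case 1} {\it $z'$ lies on $P'$.} The subgraphs $P\cup R$ and $P'\cup R'$ satisfy (P).

\medskip

\noindent{\bf Case 2} {\it $z'$ lies on $P$.} Exchanging $R$ and $R'$ if necessary, we may assume that $z$ is closer to $u$ on $P$ than $z'$ is. The subgraphs $P[u,z]\cup R$, $R'\cup P[z',x]$, and $P'$ satisfy (S).

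\medskip

\noindent{\bf Case 3} {\it $z'$ lies in $X-\{x,x'\}$.} The subgraphs $P[u,z]\cup R$, $R'$, and $P'$ satisfy (S), with $z'$ in the role of $x$.
\end{proof}

\begin{lemma}\label{lemminor}
If $a,b\geq 0$, and $u$ and $v$ are distinct vertices of $H\in{\cal S}_{2(a+b)}$, then $O_a$ or $\Pi_b$ is a rooted minor of $(H,u,v)$.
\end{lemma}
\begin{proof}
We use induction on $a+b$. If $a=0$ or $b=0$, then a path between $u$ and $v$ suffices. Let $a,b\geq 1$, and take $X,Y\in{\cal S}_{2(a+b)-1}$ from Lemma \ref{lemsp}. Every rooted minor of $(X,x,x')$ or of $(Y,y,y')$ is also a rooted minor of $(H,u,v)$. To see this, absorb the other one of $X$ and $Y$ into the branch set of a root in case (S), and ignore it in case (P).

Suppose that (S) holds. Apply Lemma \ref{lemplus} to $(X,x,x')$ and to $(Y,y,y')$, and apply the induction hypothesis for $(a-1,b)$ to the resulting subgraphs in ${\cal S}_{2(a+b-1)}$. It follows that each of $(X,x,x')$ and $(Y,y,y')$ has $O_{a-1}^+$ or $\Pi_b^+$ as a rooted minor. If one of them has $\Pi_b^+$, then it also has $\Pi_b$, and we are done. Otherwise, the three subgraphs in (S) join the two models of $O_{a-1}^+$ in series, which yields $O_a$.

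Suppose that (P) holds. The same argument for $(a,b-1)$ shows that each of $(X,x,x')$ and $(Y,y,y')$ has $O_a^+$ or $\Pi_{b-1}^+$ as a rooted minor. If one of them has $O_a^+$, then we are done. Otherwise, the two subgraphs in (P) join the two models of $\Pi_{b-1}^+$ in parallel, which yields $\Pi_b$.
\end{proof}

We can now prove the theorem. Since $\gamma(G)\leq n(G)$, it suffices to prove the lower bounds in terms of the order and the upper bounds in terms of the domination number.

A minor of maximum degree at most $3$ is also a topological minor \cite{di}. So every graph in ${\cal M}$ of maximum degree at most $3$ belongs to ${\cal G}$, and the lower bounds in (i), (ii), and (iii) follow from Theorem \ref{theorem1}.

For the upper bounds, let $D$ and $D'$ be dominating sets of $G\in{\cal G}$. In case (i), we use $\partial\gamma_G(D,D')\leq\gamma(G)$. In case (ii), the class ${\cal M}$ has balanced separators of order $n\mapsto\sqrt{n}$ by the theorem of Alon, Seymour, and Thomas \cite{alseth}, and Theorem \ref{theorem2} applies.

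In cases (iii) and (iv), the class ${\cal M}$ misses a planar graph. By a theorem of Robertson and Seymour \cite{rose}, there is a constant $t$ such that all graphs in ${\cal M}$ have treewidth less than $t$. Let $Q$ be the digraph from Lemma \ref{lemexchange}. Both $H(Q)$ and $U(Q)$ belong to ${\cal M}$, and $H(Q)$ has order at most $2\gamma(G)$. So $H(Q)$ has no subgraph in ${\cal S}_h$ for $h=\lceil\log_3\gamma(G)\rceil$, and Lemma \ref{lemwidth} gives
$$\partial\gamma_G(D,D')\leq t\lceil\log_3\gamma(G)\rceil+1.$$
This proves (iii).

In case (iv), Lemma \ref{lemuniversal} provides $a$ and $b$, depending only on ${\cal M}$, such that $O_a,\Pi_b\notin{\cal M}$. By Lemma \ref{lemminor}, the graph $H(Q)$ has no subgraph in ${\cal S}_{2(a+b)}$. Lemma \ref{lemwidth} now gives
$$\partial\gamma_G(D,D')\leq 2t(a+b)+1,$$
and Theorem \ref{theorem3} follows. $\Box$

\end{document}
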